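\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Rigidity of soliton splitting in quenched\\ classical integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single soliton of the Korteweg--de Vries (KdV), sine-Gordon or non-linear
Schr\"odinger equation splits without radiation for an infinite sequence of
quenches of the non-linearity. We study the same question for a state with any
number of solitons and any parameters. We prove that a profile which is
reflectionless for 43 values of the non-linearity must be a rescaled single
soliton. For the KdV and sine-Gordon equations one radiationless quench already
forces this conclusion, unless the quench factor lies in an explicit finite list
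that does not depend on the state. We also find all radiationless quenches of
two-soliton KdV states. The proofs use the complex poles of the profile and do not
require the direct scattering problem to be solved.
\end{abstract}

\section{Introduction}

A sudden change of the non-linearity, called a quench, usually turns a soliton
into a mixture of new solitons and radiation. For special quenches of an
integrable equation the radiation is absent, and the later evolution is known in
closed form. Multi-soliton states can now be prepared in cold gases
\cite{Brochier}, so it is natural to ask how general this effect is.

For the bright soliton of the non-linear Schr\"odinger equation (NLS) the effect
goes back to Refs.~\cite{SY,Miles}, and it was explained by supersymmetry in
Ref.~\cite{KO}. Quenches of dark solitons were studied in
Refs.~\cite{GBC,Franchini}. Gamayun and Semenyakin \cite{GS} treated the
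Korteweg--de Vries (KdV), sine-Gordon (SG) and both NLS equations by one method,
and found all radiationless quenches of a single soliton. Caudrelier and Doyon
\cite{CD} formulated the general NLS problem as a map on scattering data and
evaluated it on one-soliton states. The explicit results of these works rest on
the hypergeometric equation, which is not available for a general multi-soliton
state.

To state our results we write the auxiliary linear problem as \cite{FT,NMPZ}
\begin{equation}\label{lin}
\frac{dF}{dx}=\begin{pmatrix}k&q\\ r&-k\end{pmatrix}F .
\end{equation}
For KdV, $q=1$ and $r=u$ is real. For the attractive NLS, $r=-\bar q$. For the
repulsive NLS, $r=\bar q$ and $|q|\to q_0>0$ at infinity. The SG equation in
light-cone coordinates corresponds to $r=-q$ with real $q$. All profiles are
smooth and non-constant, and approach their limits rapidly. A quench with factor
$c=\eta^2>0$ is the change $u\to cu$ for KdV and $q\to\eta q$ otherwise. Up to a
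rescaling of $x$, it is the same as stretching the profile by $\eta$.

The reflectionless profiles found in Ref.~\cite{GS} take the form
\begin{align}
u&=-\frac{m(m+1)\varkappa^2}{\cosh^2\varkappa(x-x_0)} &&\text{(KdV)},\nonumber\\
q&=\frac{m\varkappa\, e^{i(vx+\phi)}}{\cosh\varkappa(x-x_0)}
 &&\text{(attractive NLS; SG if $q$ is real)},\label{std}\\
q&=e^{i\phi}\bigl(m\varkappa\tanh\varkappa(x-x_0)+iv\bigr)
 &&\text{(repulsive NLS)},\nonumber
\end{align}
where $m$ is a positive integer and the other parameters are real. We call them
\emph{standard}. Their radiationless quenches are exactly the changes $m\to m'$.

In this paper we drop the assumption that the initial state is a single soliton.
We prove the following statements, in which $\tau$ is the tau function of the
state, recalled in Sec.~\ref{general}.

\begin{theorem}\label{T1}
For each of the four equations, a profile that is reflectionless for $43$
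different values of $c$, one of them being $c=1$, is standard. For the attractive
NLS with real $q$, and so for SG, $19$ values suffice.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that a reflectionless profile is not standard and remains reflectionless
after a quench with $c=\eta^2>1$.
\begin{enumerate}
\item[(a)] For an $N$-soliton KdV profile with eigenvalues
$-\varkappa_1^2,\dots,-\varkappa_N^2$, there are integers $m,m'$ such that
\begin{equation}\label{list}
c=\frac{m'(m'+1)}{m(m+1)},\qquad 1\le m<m'\le\min(N-1,41).
\end{equation}
The $\varkappa_j$ are linearly dependent over the rationals. If all complex zeros
of $\tau$ are simple, then $c\in\{3,6,10,15\}$.
\item[(b)] For SG, and for the attractive NLS with real $q$, there are integers
$1\le m<m'\le18$ with $\eta=m'/m$. The complex zeros of $\tau$ do not all have
the same order.
\end{enumerate}
\end{theorem}

The case $c<1$ follows by exchanging the two profiles. The numbers $43$, $41$,
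$19$ and $18$ do not depend on the number of solitons or on their parameters.

The closest earlier result known to us is due to Veselov \cite{Veselov}. He showed
that a linear space of Schr\"odinger potentials with a Zariski dense set of
finite-gap members belongs to the Darboux--Treibich--Verdier family or its
degenerations. This gives the KdV case of Theorem~\ref{T1} with \emph{infinitely
many} values of $c$. Infinitely many values make the potential even about each
pole, and we borrow his way of using this symmetry. Our main step is to show that
a fixed finite order of approximate evenness already implies exact evenness. For
this we adapt the Wronskians of monomials used by Corvaja and Zannier \cite{CZ} in
Diophantine problems over function fields.

The rest of the paper has the following structure. In Sec.~\ref{general} we prove
a criterion common to all four equations. We apply it to KdV in Sec.~\ref{kdv}, to
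the attractive NLS in Sec.~\ref{att}, to SG in Sec.~\ref{sg} and to the repulsive
NLS in Sec.~\ref{rep}. Sec.~\ref{concl} lists what remains open.

\section{General rigidity criterion}\label{general}

An exponential polynomial is a finite sum of terms $x^le^{\mu x}$, with complex
$\mu$ and complex coefficients. Reflectionless profiles are given by the explicit
multi-soliton formulas \cite{FT,NMPZ}; for multiple eigenvalues of the attractive
problem see Ref.~\cite{ADM}. We use two standard properties of these formulas.

\begin{enumerate}
\item[(A)] There is an exponential polynomial $\tau$, positive on the real axis,
such that $\rho=(\ln\tau)''$ satisfies
\begin{equation}\label{rho}
u=-2\rho\quad\text{(KdV)},\qquad qr=q_0^2-\rho\quad\text{(NLS, SG)}.
\end{equation}
Here $q_0=0$ except in the repulsive case. For NLS and SG we have $q=g/\tau$ with
an exponential polynomial $g$. The function $\rho$ and its derivatives decay
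exponentially as $x\to\pm\infty$. In the attractive case so do $q$ and its
derivatives.
\item[(B)] For all but finitely many $k$, all solutions of Eq.~(\ref{lin}) are
meromorphic in the whole $x$-plane. One Jost solution has the large-$k$ expansion
$F_1=e^{\Omega x}\bigl(1+\sum_{n\ge1}\xi_n(x)k^{-n}\bigr)$, where
$\Omega=\sqrt{k^2+q_0^2}$ and the $\xi_n$ are meromorphic.
\end{enumerate}

From now on all profiles are continued to complex $x$. The poles $x_j$ of $\rho$
are the zeros of $\tau$. If $x_j$ is a zero of order $n_j$, then
\[
\rho=-\frac{n_j}{y^2}+O(1),\qquad y=x-x_j .
\]
No pole is real, and complex conjugate poles have the same $n_j$. The number of
poles is not bounded even per period, when there is a period. Our estimates will
therefore be made at each pole separately and combined by the following fact.

\begin{lemma}\label{liouville}
An entire quotient of exponential polynomials that decays exponentially as
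$x\to\pm\infty$ vanishes identically.
\end{lemma}

\begin{proof}
An entire quotient of two functions of exponential type has exponential type
\cite{Levin}. By the Paley--Wiener theorem its Fourier transform has compact
support. By the exponential decay this transform is real analytic, so it is zero.
\end{proof}

Let $p$ be even. We say that $f$ is \emph{$K$-even of order $p$} at $x_j$ if
$y^pf$ is regular there and its Taylor series has no odd power below $y^{2K+1}$.
The order $p$ is only an upper bound for the order of the pole. Orders add under
multiplication, and the second derivative raises the order by two. A function that
is $K$-even of order $p$ is also $K$-even of order $p+2$.

\begin{lemma}\label{residues}
If a reflectionless profile is reflectionless for $K$ different values of $c$,
then $\rho$ is $K$-even of order $2$ at every pole.
\end{lemma}

\begin{proof}
The function $w=F_1'/F_1-k$ obeys the Riccati equation $q(w/q)'=qr-2kw-w^2$. Its
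expansion $w=\sum_{n\ge1}w_n(2k)^{-n}$ gives the densities of the integrals of
motion,
\begin{equation}\label{dens}
w_1=qr,\qquad w_{n+1}=-q\Bigl(\frac{w_n}{q}\Bigr)'-\sum_{i=1}^{n-1}w_iw_{n-i}.
\end{equation}
By (B), each $w_n$ of a reflectionless profile is a constant plus the derivative
of a meromorphic function. Hence it has no residues.

The quench acts on the $w_n$ as the substitution $r\to cr$. By induction in
Eq.~(\ref{dens}), $w_{2l-1}$ becomes a polynomial in $c$ of degree $l$ with no
constant term. Its leading coefficient is $(qr)^l$ times a Catalan number, up to
sign. For $l\le K$ the residue of this polynomial at $x_j$ vanishes at $c=0$ and
at $K$ other values, so it vanishes identically in $c$. Thus $\Res(qr)^l=0$ for
$l\le K$, and Eq.~(\ref{rho}) gives $\Res\rho^l=0$ for $l\le K$.

Write $y^2\rho=\sum_i\rho_iy^i$, where $\rho_0\neq0$. Then $\Res\rho^l$ equals
$l\rho_0^{\,l-1}\rho_{2l-1}$ plus terms that contain an odd coefficient with a
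smaller index. It follows that $\rho_1=\rho_3=\dots=\rho_{2K-1}=0$.
\end{proof}

The next lemma says that there cannot be many independent functions which are
nearly even at all their poles.

\begin{lemma}\label{wronskian}
Let $f_1,\dots,f_n$, $n\ge2$, be quotients of exponential polynomials. Suppose
that they are bounded on the real axis and that all their derivatives decay
exponentially there. Suppose that they are regular away from the $x_j$ and
$K$-even of order $p$ at every $x_j$. If
\begin{equation}\label{count}
n(K-p)\ge\frac{K(K+1)}{2},
\end{equation}
then they are linearly dependent over $\mathbb C$.
\end{lemma}

\begin{proof}
Assume they are independent, so that their Wronskian $W$ is not identically zero.
At $x_j$ choose a basis in the span of the $y^pf_i$ with distinct vanishing orders
$e_0<\dots<e_{n-1}$. These orders belong to the set
$\{0,2,4,\dots,2K,2K+1,2K+2,\dots\}$, so $e_i-i\ge\min(i,K)$. The order of $W$ at
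$x_j$ is therefore
\[
\sum_{i=0}^{n-1}(e_i-i)-np\ \ge\ nK-\frac{K(K+1)}2-np\ \ge\ 0 .
\]
So $W$ is entire. Every term of $W$ contains a derivative, and hence $W$ decays
exponentially on the real axis. This contradicts Lemma~\ref{liouville}.
\end{proof}

We can now pass from approximate to exact symmetry.

\begin{lemma}\label{exact}
The function $\rho$ is even about each of its poles in either of the following
cases:
\begin{enumerate}
\item[(i)] $\rho$ is $43$-even of order $2$ at every pole;
\item[(ii)] $r=-q$ with real $q$, and $\rho=q^2$ is $19$-even of order $2$ at
every pole.
\end{enumerate}
\end{lemma}

\begin{proof}
We introduce a second function $h$ and integers $e$, $s$, $n$ as follows:
\[
\begin{array}{c|ccccc|cc}
 & h & K & e & s & n & n(K-2s) & K(K+1)/2\\ \hline
\text{(i)} & \rho'' & 43 & 2 & 13 & 56 & 952 & 946\\
\text{(ii)} & q' & 19 & 1 & 6 & 28 & 196 & 190
\end{array}
\]
In both cases $h$ is $K$-even of order $2e$. In case (ii) this holds because $yq$
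is a square root of $y^2\rho$, and so has no odd power below $y^{2K+1}$.

There are $n$ monomials $\rho^ah^b$ with $a,b\ge0$ and $a+eb\le s$. All of them
are $K$-even of order $2s$. The last two columns verify Eq.~(\ref{count}), so the
monomials are linearly dependent. Passing to a factor of the relation, we obtain an
irreducible polynomial $\Phi$ with
\begin{equation}\label{rel}
\Phi(\rho,h)=0,
\end{equation}
whose monomials still satisfy $a+eb\le s$. Its degree $\delta$ in $h$ obeys
$1\le\delta\le6$.

Fix a pole and use the local coordinate $\zeta=\rho^{-1/2}$, taking $\zeta=1/q$ in
case (ii). The ratio $\zeta/y$ is regular and non-zero, and has no odd power below
$y^{2K+1}$. Therefore $z(\zeta)=\zeta^{2e}h$ is regular and has no odd power below
$\zeta^{2K+1}$. We claim that $z$ is even.

Consider the polynomial
\[
G(\zeta,Z)=\zeta^{2s}\Phi(\zeta^{-2},\zeta^{-2e}Z)
=\sum_{b=0}^{\delta}g_b(\zeta)Z^b,\qquad \deg g_b\le2(s-eb).
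\]
It is even in $\zeta$, so both $z(\zeta)$ and $z(-\zeta)$ are roots. Suppose that
they are distinct. Then $\delta\ge2$, and $G$ is the product of
$(Z-z(\zeta))(Z-z(-\zeta))$ and a polynomial in $Z$ with coefficients regular at
$\zeta=0$. The discriminant $\Delta(\zeta)$ of $G$ in $Z$ is thus divisible by
$(z(\zeta)-z(-\zeta))^2$. It vanishes at $\zeta=0$ to order at least $2(2K+1)$,
which is $174$ in case (i) and $78$ in case (ii).

On the other hand, $\Delta$ is a non-zero polynomial, because $\Phi$ is
irreducible. Each of its terms is a product of $2\delta-2$ coefficients $g_b$
whose indices add up to $\delta(\delta-1)$. Hence
\[
\deg\Delta\le2(\delta-1)(2s-e\delta).
\]
This is at most $140$ in case (i) and $60$ in case (ii). The contradiction proves
the claim.

In case (ii) we have $d\zeta/dy=-z(\zeta)$, which is even in $\zeta$. In case (i),
\[
\frac{d(\rho'^2)}{d\zeta}=-4\zeta^{-7}z(\zeta)
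\]
is odd, so the meromorphic function $\rho'^2$ is even in $\zeta$. Then
$(d\zeta/dy)^2=\zeta^6\rho'^2/4$ is even and non-zero at $\zeta=0$, and again
$d\zeta/dy$ is even. In both cases $y$ is an odd function of $\zeta$. Therefore
$\rho=\zeta^{-2}$ is even in $y$.
\end{proof}

The last step follows the reflection argument of Ref.~\cite{Veselov}.

\begin{lemma}\label{sech}
If $\rho$ is even about each of its poles, then
\begin{equation}\label{rhosech}
\rho=\frac{n\varkappa^2}{\cosh^2\varkappa(x-x_0)}
\end{equation}
with a positive integer $n$, $\varkappa>0$ and real $x_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{liouville}, $\rho$ has poles. Composing two reflections shows that
$2(x_j-x_l)$ is a period for any two poles. A conjugate pair gives a non-zero
imaginary period. If some period had a non-zero real part, integer combinations
would give periods $\omega$ with $\mathrm{Re}\,\omega\to\infty$ and
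$\mathrm{Im}\,\omega\to0$. For real $x$ the identity
$\rho(x-i\,\mathrm{Im}\,\omega)=\rho(x+\mathrm{Re}\,\omega)$ would then give
$\rho(x)=0$. So all periods are imaginary, and we rescale $x$ to make their group
$i\pi\mathbb Z$.

After a real shift, the poles lie in one coset of $(i\pi/2)\mathbb Z$ on the
imaginary axis. They are symmetric under conjugation and none is real. Hence they
form the set $i\pi/2+i\pi\mathbb Z$ or the set $\pm i\pi/4+i\pi\mathbb Z$, and all
have the same $n_j=n$. We apply Lemma~\ref{liouville} to $\rho-n/\cosh^2x$ in the
first case and to $\rho-4n/\cosh^22x$ in the second.
\end{proof}

By Lemmas~\ref{residues}, \ref{exact} and \ref{sech}, the assumptions of
Theorem~\ref{T1} imply Eq.~(\ref{rhosech}). It remains to recover the profile from
$\rho$, and to prove Theorem~\ref{T2}.

\section{Korteweg--de Vries equation}\label{kdv}

For the equation $u_t-6uu_x+u_{xxx}=0$, the problem (\ref{lin}) reads
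$F_1''=(u+k^2)F_1$. We use the criterion of Duistermaat and Gr\"unbaum \cite{DG}.
If all solutions are meromorphic near a pole of $u$ for all but finitely many $k$,
then
\begin{equation}\label{DG}
u=\frac{m(m+1)}{y^2}+\sum_{i\ge0}u_iy^i,\qquad u_1=u_3=\dots=u_{2m-1}=0,
\end{equation}
with a positive integer $m$, the multiplicity of the pole. For the profile
(\ref{rhosech}) this gives $2n=m(m+1)$, which proves Theorem~\ref{T1} for KdV.

Now let $u$ and $cu$ both be reflectionless, with $c>1$. Let $m_j$ and $m_j'$ be
their multiplicities at $x_j$, so that
\[
c\,m_j(m_j+1)=m_j'(m_j'+1).
\]
Let $m$ be the smallest of the $m_j$, and let $m'$ be its partner. Then
$m_j'\ge m'>m$ for all $j$. Applying Eq.~(\ref{DG}) to $cu$, we see that $\rho$ is
$(m'+1)$-even of order $2$ at every pole. If $m'\ge42$, the profile is standard by
Lemmas~\ref{exact} and \ref{sech}.

Next we show that a non-standard profile has $m'\le N-1$. By Lemma~\ref{sech},
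there is a pole $x_j$ about which $u$ is not even. We move the origin to it and
write
\[
u(y)-u(-y)=\epsilon y^s+\dots,\qquad\epsilon\ne0,\qquad s\ge2m_j'+1 .
\]
The Jost solution of an $N$-soliton potential is proportional to $e^{ky}P(k,y)$,
where $P=\sum_{i=0}^Np_i(y)k^{N-i}$, $p_0=1$, and the $p_i$ are meromorphic. The
equation gives $2p_{i+1}'=up_i-p_i''$. Hence $p_i=b_iy^{-i}+O(y^{1-i})$, with
\[
b_0=1,\qquad b_{i+1}=-\frac{m_j(m_j+1)-i(i+1)}{2(i+1)}\,b_i .
\]
The $b_i$ are real and vanish for $i>m_j$. Put $B(z)=\sum_{i=0}^Nb_iz^{-i}$.

The function $e^{ky}P(-k,-y)$ solves the equation with the potential $u(-y)$. Its
Wronskian with $e^{ky}P(k,y)$ is $e^{2ky}S(k,y)$, where $S$ is a polynomial in $k$
with meromorphic coefficients. With a suitable choice of sign,
\begin{equation}\label{S}
\partial_yS+2kS=\bigl(u(y)-u(-y)\bigr)P(k,y)P(-k,-y).
\end{equation}
Assign degree $1$ to $y$ and degree $-1$ to $k$. The part of lowest degree on the
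right of Eq.~(\ref{S}) is $(-1)^N\epsilon k^{2N}y^sB(ky)^2$. The corresponding
homogeneous part of $S$ is $k^{2N-s-1}T(ky)$, where $T$ is a Laurent polynomial
and
\[
T'(z)+2T(z)=(-1)^N\epsilon z^sB(z)^2 .
\]
The right-hand side is a polynomial since $s>2m_j$. So $T$ is a polynomial, and
\[
T(0)=(-1)^N\epsilon\int_{-\infty}^0e^{2z}z^sB(z)^2\,dz\ne0,
\]
because the integrand does not change sign. Thus $S$ contains the power
$k^{2N-s-1}$, which forces $s\le2N-1$. We get $m'\le m_j'\le N-1$, and
Eq.~(\ref{list}) is proved.

For $N\le2$ the list (\ref{list}) is empty. The same is true for a quench with
$c<1$, since $u<0$ and a shallower well cannot have more bound states. This settles
the two-soliton problem. \emph{A two-soliton KdV state has a radiationless quench
with $c\ne1$ if and only if, at the moment of the quench, it equals
$-6\varkappa^2/\cosh^2\varkappa(x-x_0)$. The admissible factors are then
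$c=m'(m'+1)/6$.}

Suppose now that all zeros of $\tau$ are simple, so that $m_j=1$ for every $j$.
Let $\psi_1,\dots,\psi_N$ be the normalized bound states, and put
\[
G_l=\sum_{i=1}^N\varkappa_i^{2l-1}\psi_i^2 .
\]
It is known \cite{GGKM} that $G_1=-u/4$ and $4G_{l+1}'=G_l'''-4uG_l'-2u'G_l$. This
is the Lenard recursion, and it makes $G_l$ a differential polynomial in $u$ of
weight $2l$, where $u$ has weight $2$ and $\partial_x$ has weight $1$.

If $m'\ge6$, then $u$ is $7$-even of order $2$. Hence $G_1,\dots,G_4$ are $7$-even
of order $8$, that is, they have no odd power below $y^7$. The $\psi_i$ have at
most simple poles, so the $G_l$ have at most double poles. They are therefore
$4$-even of order $2$. Lemma~\ref{wronskian} with $n=5$, $K=4$, $p=2$ shows that
$1,G_1,\dots,G_4$ are linearly dependent. The $\psi_i^2$ have distinct decay
rates, so a non-zero polynomial of degree at most three vanishes at all the
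$\varkappa_i^2$. Then $N\le3$, which contradicts $6\le m'\le N-1$. So $m'\le5$ and
$c\in\{3,6,10,15\}$.

Finally, suppose that $N\ge2$ and that the $\varkappa_i$ are rationally
independent. We use the Hirota form
\[
\tau=\sum_{J\subset\{1,\dots,N\}}\ \prod_{i\in J}z_i\prod_{\substack{i<l\\ i,l\in J}}A_{il},
\qquad z_i=\beta_ie^{2\varkappa_ix},\qquad
A_{il}=\Bigl(\frac{\varkappa_i-\varkappa_l}{\varkappa_i+\varkappa_l}\Bigr)^2,
\]
where $\beta_i>0$. The tau function of $cu$ has the same form, with parameters
$\tilde\varkappa_l$, and it equals $\tau^c$. We compare the two expansions at
$x\to-\infty$. By independence, $\tau^c$ is a polynomial in the $z_i$. By
positivity of the coefficients, each $\tilde\varkappa_l$ is a non-negative integer
combination of the $\varkappa_i$.

Keeping only the powers of one $z_i$ leaves $(1+z_i)^c$. So those
$\tilde\varkappa_l$ which are multiples of $\varkappa_i$ add up to $c\varkappa_i$.
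The sum of all $\tilde\varkappa_l$ is $c\sum_i\varkappa_i$, and hence there are no
others. The Hirota form of $cu$ then contains the variables $cz_1$ and $cz_2$, and
its coefficient of $z_1z_2$ is $c^2A_{12}$. In $\tau^c$ this coefficient is
$cA_{12}+c(c-1)$. Thus $A_{12}=1$, which is false. This completes the proof of
Theorem~\ref{T2}(a).

\section{Non-linear Schr\"odinger equation. Attractive case}\label{att}

Here $\rho=|q|^2$ on the real axis. Eq.~(\ref{rhosech}) fixes the modulus of the
field, and we have to show that its phase is linear. After a shift and a
rescaling, $\rho=n/\cosh^2x$. The zeros of $\tau$ are $x_j=i\pi(j+\frac12)$,
$j\in\mathbb Z$, and each has order $n$.

We have $q=g/\tau$ and $r=-g^*/\tau$, where $g^*(x)=\overline{g(\bar x)}$. Since
$gg^*=\rho\tau^2$, the functions $g$ and $g^*$ vanish only at the $x_j$. Their
orders there are $n-1+d_j$ and $n-1-d_j$, with integers $d_j$ that satisfy
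\[
|d_j|\le n-1,\qquad d_{-1-j}=-d_j .
\]
Put $\theta=q'/q-r'/r$. Hadamard factorization of $g$ and $g^*$ gives
$\theta'=-2\sum_ld_l(x-x_l)^{-2}$. Near $x_j$ we therefore have
\[
\theta=\frac{2d_j}{y}+\theta_0+\frac{2y}{\pi^2}\sum_{l\ne j}\frac{d_l}{(j-l)^2}+O(y^2),
\qquad
\rho=-n\Bigl(\frac1{y^2}-\frac13+O(y^2)\Bigr).
\]
The second density in Eq.~(\ref{dens}) is $w_2=-qr'=(\rho'-\rho\theta)/2$, and it
has no residues. Using $\sum_{l\ne j}(j-l)^{-2}=\pi^2/3$, we can write the
condition $\Res\rho\theta=0$ as
\begin{equation}\label{mean}
\sum_{l\ne j}\frac{d_l-d_j}{(j-l)^2}=0\qquad\text{for every }j .
\end{equation}
A bounded sequence of integers attains its maximum. At such a $j$,
Eq.~(\ref{mean}) shows that all the $d_l$ are equal. Since $d_{-1-j}=-d_j$, they
are all zero.

Thus $\theta$ is constant. From $2q'/q=\rho'/\rho+\theta$ and $|q|^2=\rho$ we get
$q=\sqrt n\,e^{i(vx+\phi)}/\cosh x$ with real $v$ and $\phi$. This profile is
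reflectionless only when $\sqrt n$ is an integer \cite{SY,GS}. Theorem~\ref{T1}
follows for the attractive NLS.

\section{Sine-Gordon equation}\label{sg}

As in Ref.~\cite{GS}, we take SG in light-cone coordinates and quench the
amplitude, $\varphi\to\eta\varphi$. Let $x$ denote the light-cone variable along
which the data are given. The scattering problem is Eq.~(\ref{lin}) with the real
potential $q=-r=\beta\varphi_x/2$. The standard profiles are
$\varphi=\pm(4m/\beta)\arctan e^{\varkappa(x-x_0)}$, up to a shift of the vacuum.
Theorem~\ref{T1}, with $19$ values, follows from Lemma~\ref{residues},
Lemma~\ref{exact}(ii), Lemma~\ref{sech} and Sec.~\ref{att}.

To prove Theorem~\ref{T2}(b), put $p=iq$. The combinations $Y_\pm=F_1\pm iF_2$
satisfy
\[
Y_\pm''=(k^2+p^2\mp p')Y_\pm .
\]
Since $p^2=-\rho$, the poles of $p$ are simple. We write
$p=\mu/y+\sum_{l\ge0}p_ly^l$, where $\mu^2=n_j$. By (B), the criterion (\ref{DG})
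applies to both potentials $p^2\mp p'$. Their coefficients of $y^{-2}$ are
$\mu(\mu\pm1)$, so $\mu=\pm m_j$ with a positive integer $m_j$.

Take $\mu=m_j$; the other sign is treated by $p\to-p$. If $p_{2i}$ is the first
non-zero coefficient with an even index, the odd part of $p^2-p'$ begins with
$2(m_j-i)p_{2i}y^{2i-1}$. Eq.~(\ref{DG}) then requires $i\ge m_j$. Consequently,
$\rho$ is $m_j$-even of order $2$ at $x_j$.

We apply this to the quenched profile. The numbers $m_j'=\eta m_j$ are integers,
and $\rho$ is $m_j'$-even at $x_j$. If all $m_j'\ge19$, the profile is standard by
Lemmas~\ref{exact} and \ref{sech}. Otherwise $\eta=m'/m$ with $1\le m<m'\le18$.

Suppose now that all zeros of $\tau$ have the same order, so that $m_j=m$ for all
$j$. Then $m_j'\ge2$ for any $\eta>1$, and at every pole the function $f=q/m$ has
the expansion
\[
f=\pm i\Bigl(\frac1y+f_1y+f_3y^3+O(y^4)\Bigr).
\]
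Consider $H=ff''-f'^2+f^4$. Its coefficient of $y^{-4}$ is $-2+1+1=0$, and its
coefficient of $y^{-2}$ is $(-2-2+4)f_1=0$. It has no odd power below $y$. Hence
$H$ is entire, and $H=0$ by Lemma~\ref{liouville}.

The equation $H=0$ says that $(f'/f)^2+f^2$ is constant. So
$f'^2=f^2(\varkappa^2-f^2)$, and $f=\pm\varkappa/\cosh\varkappa(x-x_0)$. The
profile is standard, which completes the proof of Theorem~\ref{T2}(b). In
particular, a non-standard state of kinks and breathers whose tau function has
simple zeros radiates after \emph{every} quench with $\eta>1$.

\section{Non-linear Schr\"odinger equation. Repulsive case at finite density}\label{rep}

For a state of $N$ dark solitons we have \cite{FT,GS}
\[
\tau=\sum_Ja_Je^{\nu_Jx},\qquad q=\frac{q(-\infty)}{\tau}\sum_Ja_Je^{i\theta_J}e^{\nu_Jx}.
\]
Here $J$ runs over the subsets of $\{1,\dots,N\}$, $a_J>0$ and $a_\emptyset=1$.
The number $\nu_J$ is the sum of the positive decay rates of the solitons in $J$,
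and the phases $\theta_J$ are real.

After a shift and a rescaling, Eq.~(\ref{rhosech}) gives $\tau=(1+e^{2x})^n$. The
terms of $\tau$ cannot cancel, so every $\nu_J$ belongs to $\{0,2,\dots,2n\}$. It
follows that $q$ is a polynomial in $\tanh x$. Since
$|q|^2=q_0^2-n+n\tanh^2x$, this polynomial is linear, and
\[
q=e^{i\phi}\bigl(\sqrt n\tanh x+iv\bigr)
\]
with real $v$ and $\phi$. Such a profile is reflectionless only when $\sqrt n$ is
an integer \cite{GBC,GS}. The proof of Theorem~\ref{T1} is complete.

\section{Concluding remarks}\label{concl}

We have shown that the one-soliton families of Ref.~\cite{GS} are the only ones
with a long sequence of radiationless quenches. Every other multi-soliton state of
the four equations is reflectionless for at most $42$ values of the non-linearity.
The reason is that radiationless quenches make the profile nearly symmetric about
its complex poles. Beyond a fixed order, this symmetry forces an algebraic
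differential equation of low degree, and then becomes exact.

For a single quench the classification is complete in the following cases:
\begin{itemize}
\item KdV and SG, for all states, when the quench factor and its inverse lie
outside the finite lists of Theorem~\ref{T2};
\item KdV, for all quench factors, when $N\le2$;
\item KdV, for all $c>1$, when the $\varkappa_j$ are rationally independent;
\item SG, for all $\eta>1$, when the zeros of $\tau$ have equal orders.
\end{itemize}

Two questions remain open. First, we have not excluded the listed factors for all
states. We know no non-standard example for any of them, and we do not expect our
constants to be optimal. The first undecided KdV case is $N=3$, $c=3$. Second, for
the attractive NLS with a general complex field, and for the repulsive NLS, we have
proved only Theorem~\ref{T1}. There the poles of $q$ need not be simple, and our
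argument for a single quench does not apply.

\end{document}
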